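\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}%
  {1.2ex \@plus0.3ex \@minus.2ex}{-1em}{\normalfont\normalsize\itshape}}
\makeatother
\newcommand{\Jlo}{\underline{\mathbf J}}
\newcommand{\Jhi}{\overline{\mathbf J}}
\newcommand{\Emax}{\mathcal E_h^{\max}}
\newcommand{\Emin}{\mathcal E_h^{\min}}

\title{\textbf{Conformity Traps and the Expectation Band:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I give a short proof of the main dynamic result of \citet{GS2026}, which
says when a group's long-run culture is fixed by its history and when by its
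expectations. Least and greatest perfect-foresight paths define two cutoffs in the
inherited stock of judgment, and complex characteristic roots at the unstable culture
force the cutoffs apart. The original argument tracks backward orbits of a planar map
as they spiral into that culture. Here one explicit test path, a single arch of an
exponentially weighted sine, replaces the planar analysis. Convergence follows because
extremal paths are monotone in time. The proof needs differentiability at one point
only, and just one of the two inequalities that make up the original focus condition.
An example shows that the constant in this inequality is best possible.
\end{abstract}

\medskip
\noindent\textit{Keywords:} conformity, history versus expectations, perfect-foresight
dynamics, monotone methods, subsolutions.\quad \textit{JEL:} C62, C73, Z13.

\section{Introduction}\label{sec:intro}

\begin{flushright}
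\small\textit{Possunt, quia posse videntur.} (They can, because they seem able to.)\\
\footnotesize --- Virgil, \textit{Aeneid} V.231
\end{flushright}

A practice that pays better when it is common can settle at a high or a low level. If
people reconsider it only occasionally, today's level is a legacy of the past, while
today's choices depend on what people expect of the future. Either force may decide
where the group ends up. \citet{GS2026} studies this contest for the practice of
keeping an independent judgment. His model can have three stationary cultures: a
conformity trap, a questioning culture, and an unstable threshold between them.

That paper identifies its dynamic analysis as its main contribution, and the core of
the analysis is a result in two parts. Its Theorem~3 constructs extremal
perfect-foresight paths and uses them to sort inherited stocks by two cutoffs. Its
Theorem~4 shows that, when the threshold is a focus of the linearized dynamics, there
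is a band of stocks around it from which both outer cultures can be reached. The second
part carries the difficulty. Its proof inverts a planar map locally, puts the inverse
in rotational normal form, and estimates the angle swept out by a nonlinear orbit. It
then joins a piece of that orbit to a constant tail and locates the limit of the
resulting equilibrium through inequalities on upper and lower limits.

This paper shows that none of these steps is needed. Suppose that members of a group at
the threshold expect a small, temporary rise in judgment. If the rise has the right
shape, the response it induces exceeds it at every date while it lasts. This slack lets
the group start slightly below the threshold and still be above it one period later.
The greatest equilibrium path has then moved up, and an extremal path that has moved up
once never moves down. It must therefore end at the questioning culture. The same shape
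with the opposite sign leads to the trap.

Theorems~\ref{thm:paths} and~\ref{thm:band} below contain the two original theorems in
full. Their proofs take two short lemmas and one trigonometric identity. The only
outside result is Tarski's fixed-point theorem, which is used only to say that the
paths form a complete lattice. The shorter argument also assumes less: it drops the
sign chart on the static map, continuous differentiability near the threshold, and half
of the focus condition.

\medskip

The link between complex roots and self-fulfilling expectations is due to
\citet{Krugman1991} and \citet{FukaoBenabou1993}; see also \citet{Matsuyama1991}. Perfect
foresight with staggered revision in games was introduced by
\citet{MatsuiMatsuyama1995}, and \citet{OTH2008} developed comparison arguments for it
under strategic complementarity. The model, the path operator, its monotone iteration,
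and the plan of exhibiting a subsolution and a supersolution all come from
\citet{GS2026}. Lemma~\ref{lem:compare} is that standard iteration.
Lemma~\ref{lem:time} combines a pasting step and a shift argument that he uses for other
purposes, in the proof of his Theorem~5 and in his Online Appendix OA.11. That a
nondecreasing law of motion yields monotone paths is familiar from growth theory
\citep{DechertNishimura1983}.

The test path is borrowed from a different field. Compactly supported subsolutions made
of an exponential times a sine are a classical tool for population spread
\citep{AronsonWeinberger1978,Weinberger1982}. Calendar time plays here the role that
space plays there. In a related continuous-time mean field game,
\citet{HajekLivesay2019} locate the onset of multiplicity from sinusoidal solutions of
the linearized system, as part of a Hamiltonian phase-plane analysis. My contribution is
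to apply the sine subsolution directly to the path operator, so that the phase plane
never appears.

Section~\ref{sec:model} sets out the reduced model, and Section~\ref{sec:results} states
the results. Appendix~\ref{app:main} contains the whole proof of the two theorems.
Appendix~\ref{app:extra} proves two complements on which the theorems do not depend.

\section{The environment}\label{sec:model}

\paragraph{Returns and stationary cultures.}
A share $J\in[0,1]$ of a unit population maintains independent judgment. Doing so earns
a flow return $\widehat R(J)$ and has an individual cost with distribution function $H$.
In \citet{GS2026}, $\widehat R$ is derived from the sanctions of a Bayesian audience
after solving an enactment subgame. His assumptions on that subgame enter the two
theorems only through properties of $\widehat R$, so I take $\widehat R$ as given.

\begin{assumption}\label{ass:main}
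The functions $\widehat R:[0,1]\to\mathbb R$ and $H:\mathbb R\to[0,1]$ are continuous
and nondecreasing.
\end{assumption}

This assumption is in force throughout. A \emph{stationary culture} is a fixed point of
$\Psi:=H\circ\widehat R$.

\paragraph{Revision and foresight.}
In each period a share $\delta\in(0,1)$ of the population reconsiders its choice, and the
discount factor is $\beta\in(0,1)$. Put $d:=1-\delta$ and $\lambda:=\beta d$. For a
sequence $\mathbf x=(x_0,x_1,\ldots)$ in $[0,1]$ and a date $t\ge1$, let
\begin{equation}\label{eq:Phi}
 \Phi_t(\mathbf x):=d\,x_{t-1}
 +\delta H\Bigl((1-\lambda)\sum_{n=0}^{\infty}\lambda^n\widehat R(x_{t+n})\Bigr).
\end{equation}
This is the stock that results at date $t$ when $\mathbf x$ is anticipated. The argument
of $H$ is the continuation value $V_t$ of the original paper. A
\emph{perfect-foresight path from $j$}, or simply a path, is a sequence with $x_0=j$ and
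$x_t=\Phi_t(\mathbf x)$ for all $t\ge1$. Equivalently, it is a fixed point of
\[
 \mathcal T_j\mathbf x:=\bigl(j,\Phi_1(\mathbf x),\Phi_2(\mathbf x),\ldots\bigr).
\]
Sequences are ordered coordinatewise. Each $\Phi_t$ takes values in $[0,1]$ and is
nondecreasing. By dominated convergence, it is continuous under coordinatewise limits.
A sequence in $[0,1]$ is a \emph{subsolution} if $x_t\le\Phi_t(\mathbf x)$ for all
$t\ge1$, and a \emph{supersolution} if the reverse inequalities hold.

\section{When expectations select the culture}\label{sec:results}

\subsection{Extremal paths and the two cutoffs}

The first theorem bounds every equilibrium future between two monotone ones.

\begin{theorem}[Extremal paths and the classification of inherited stocks]
\label{thm:paths}
\leavevmode
\begin{enumerate}
\item[(i)] The paths from any $j\in[0,1]$ form a nonempty complete lattice. The iterates
of $\mathcal T_j$ converge from $(j,0,0,\ldots)$ to the least path $\Jlo(j)$, and from
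$(j,1,1,\ldots)$ to the greatest path $\Jhi(j)$.
\item[(ii)] The paths $\Jlo(j)$ and $\Jhi(j)$ are nondecreasing in $j$. Each is monotone
in time and converges to a stationary culture, denoted $\underline L(j)$ and
$\overline L(j)$ respectively. If these limits agree, all paths from $j$ share that
limit. If they differ, the long-run culture depends on the path.
\item[(iii)] Let there be exactly three stationary cultures $J_\ell<J_i<J_h$. Then
\[
 \Emax:=\{j:\overline L(j)=J_h\}\quad\text{and}\quad
 \Emin:=\{j:\underline L(j)=J_h\}
\]
are upper sets of $[0,1]$, and $\Emin\subseteq\Emax$. If $\Emin\neq\varnothing$, the
cutoffs $J_-^{RE}:=\inf\Emax$ and $J_+^{RE}:=\inf\Emin$ satisfy $J_-^{RE}\le J_+^{RE}$.
Convergence to $J_h$ then holds for no path from $j$ if $j<J_-^{RE}$, for some but not
all if $J_-^{RE}<j<J_+^{RE}$, and for all if $j>J_+^{RE}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The statement is Theorem~3 of \citet{GS2026},
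with convergence of the extremal paths added and the sign chart removed.

\subsection{The slope condition and the band}

Let $m_i:=\Psi'(J_i)$ and $q:=\sqrt{d\lambda}\in(0,1)$. The \emph{focus condition} of
\citet{GS2026} is
\[
 \Bigl(d+\frac1\lambda-\frac{\delta(1-\lambda)m_i}{\lambda}\Bigr)^2<\frac{4d}{\lambda}.
\]
Multiplying by $\lambda^2$ turns it into $|1+q^2-\delta(1-\lambda)m_i|<2q$, that is,
\begin{equation}\label{eq:focus}
 (1-q)^2<\delta(1-\lambda)m_i<(1+q)^2 .
\end{equation}
Only the left inequality matters.

\begin{theorem}[A steep threshold opens the band]\label{thm:band}
Let there be exactly three stationary cultures $J_\ell<J_i<J_h$. Suppose that
$\widehat R$ is differentiable at $J_i$, that $H$ is differentiable at
$\widehat R(J_i)$, and that
\begin{equation}\label{eq:slope}
 \delta(1-\lambda)m_i>(1-q)^2 .
\end{equation}
Then there are stocks $j^-<J_i<j^+$ such that, from every $j\in[j^-,j^+]$, the greatest
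path converges to $J_h$ and the least path converges to $J_\ell$. In particular
$[j^-,j^+]\subseteq\Emax\setminus\Emin$, and if $\Emin\neq\varnothing$ then
\[
 J_-^{RE}\le j^-<J_i<j^+\le J_+^{RE}.
\]
\end{theorem}

The proof, also in Appendix~\ref{app:main}, evaluates \eqref{eq:Phi} on one test path.
By \eqref{eq:focus}, the theorem contains Theorem~4 of \citet{GS2026}. It also covers
the steeper thresholds at which the characteristic roots are real and negative.

\subsection{Destinations, sharpness, and scope}

The original classification concerns convergence to $J_h$ only. Under the slope
condition, the alternative destination can be named as well.

\begin{corollary}[Destinations]\label{cor:dest}
Under the hypotheses of Theorem~\ref{thm:band}, no extremal path converges to $J_i$. If
$\Emin\neq\varnothing$, all paths from $j<J_-^{RE}$ converge to $J_\ell$, and so does the
least path from every $j<J_+^{RE}$.
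\end{corollary}

When the slopes are small everywhere, expectations play no independent role.

\begin{proposition}[Uniqueness below the critical slope]\label{prop:unique}
If $\widehat R$ and $H$ are Lipschitz with constants $a$ and $b$, and
$\delta(1-\lambda)ab\le(1-q)^2$, there is exactly one path from each inherited stock.
\end{proposition}

Both proofs are in Appendix~\ref{app:extra}.

\paragraph{Sharpness.}
The critical slope in \eqref{eq:slope} is $m^\ast:=(1-q)^2/[\delta(1-\lambda)]$. It
exceeds one, because $(1-q)^2-\delta(1-\lambda)=(\sqrt d-\sqrt\lambda)^2>0$. For $m>1$,
take $\widehat R(J)=J-\frac12$ and $H(v)=(1+e^{-4mv})^{-1}$. Then
$\Psi(J)=\frac12+\frac12\tanh\bigl(2m(J-\frac12)\bigr)$ has exactly three fixed points,
with $J_i=\frac12$ and $m_i=m$. The Lipschitz constants are $a=1$ and $b=m$. By
Theorem~\ref{thm:band} and Proposition~\ref{prop:unique}, this economy has a band if and
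only if $m>m^\ast$. So $m^\ast$ cannot be lowered in the class of
Assumption~\ref{ass:main}.

\paragraph{Scope.}
I do not claim that \eqref{eq:slope} is necessary for a band in every economy, or that
the affine return above arises from a Bayesian audience. At the benchmark of
\citet{GS2026}, where $\beta=0.95$ and $\delta=0.05$, the critical slope is about $1.125$
and the reported $m_i$ is about $1.499$. The static, policy-duration, and welfare
results of that paper are separate statements and are not reproved here.

\section{Conclusion}

The expectation band rests on two facts. Extremal paths never reverse direction, so
their first step determines which way they go. At a sufficiently steep threshold, a
small temporary movement of either sign more than sustains itself, so the first step can
be made to cross the threshold from either side. Complex roots are one way to guarantee
that steepness, but the rotation they describe is not needed to prove the result.

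\appendix
\numberwithin{lemma}{section}

\section{Proofs of the dynamic theorems}\label{app:main}

Each lemma is proved for the greatest path. The proof for the least path is the same
with all inequalities reversed and $(j,0,0,\ldots)$ in place of $(j,1,1,\ldots)$.

\begin{lemma}[Comparison]\label{lem:compare}
The iterates of $\mathcal T_j$ from $(j,1,1,\ldots)$ decrease to a path $\Jhi(j)$ that
lies above every subsolution with $x_0\le j$. The iterates from $(j,0,0,\ldots)$ increase
to a path $\Jlo(j)$ that lies below every supersolution with $x_0\ge j$.
\end{lemma}

\begin{proof}
The first application of $\mathcal T_j$ weakly lowers $(j,1,1,\ldots)$. Since
$\mathcal T_j$ preserves order, the iterates decrease, and by continuity their limit is a
path. Let $\mathbf x$ be a subsolution with $x_0\le j$. If $\mathbf x\le\mathbf y$, then
$\mathbf x\le\mathcal T_j\mathbf x\le\mathcal T_j\mathbf y$. As
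$\mathbf x\le(j,1,1,\ldots)$, it lies below every iterate and hence below the limit.
\end{proof}

Paths are subsolutions. So $\Jhi(j)$ is the greatest path from $j$, and
$\Jhi(j')\le\Jhi(j)$ whenever $j'\le j$. Likewise $\Jlo(j)$ is the least path and is
nondecreasing in $j$.

\begin{lemma}[Extremal paths never turn back]\label{lem:time}
Every tail of a greatest (least) path is the greatest (least) path from its first term.
Extremal paths are monotone in time and converge to stationary cultures.
\end{lemma}

\begin{proof}
Let $\mathbf x=\Jhi(j)$, and let $\mathbf z$ consist of $j$ followed by $\Jhi(x_1)$. The
tail $(x_1,x_2,\ldots)$ is a path from $x_1$, so $\mathbf x\le\mathbf z$. Hence
$z_1=x_1=\Phi_1(\mathbf x)\le\Phi_1(\mathbf z)$, while $z_t=\Phi_t(\mathbf z)$ for
$t\ge2$. Thus $\mathbf z$ is a subsolution, and Lemma~\ref{lem:compare} gives
$\mathbf z=\mathbf x$. The claim about tails follows by induction.

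Consequently $x_{t+1}=g(x_t)$, where $g(j):=\overline J_1(j)$ is the date-one coordinate
of $\Jhi(j)$. Since $g$ is nondecreasing, $\mathbf x$ is nondecreasing if $x_1\ge x_0$ and
nonincreasing if $x_1\le x_0$. Its limit $L$ satisfies $L=dL+\delta\Psi(L)$ by
\eqref{eq:Phi}, so $L=\Psi(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By \citet[Theorem~1]{Tarski1955}, the fixed points of an order-preserving self-map of a
complete lattice form a nonempty complete lattice. Apply this to $\mathcal T_j$ on
$\{j\}\times[0,1]\times[0,1]\times\cdots$. The rest of (i) and (ii) follows from the two
lemmas, because every path from $j$ lies between $\Jlo(j)$ and $\Jhi(j)$.

For (iii), the functions $\underline L$ and $\overline L$ are nondecreasing and satisfy
$\underline L\le\overline L\le J_h$. This gives the upper-set property, the inclusion, and
the order of the cutoffs. If $j<J_-^{RE}$, then $\overline L(j)<J_h$, which bounds the
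upper limit of every path from $j$. If $J_-^{RE}<j<J_+^{RE}$, then
$\underline L(j)<\overline L(j)=J_h$. If $j>J_+^{RE}$, then
$\underline L(j)=\overline L(j)=J_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
\emph{Step 1: the test path.} Put $c:=\delta(1-\lambda)m_i$ and $r:=\sqrt{d/\lambda}$, so
that $d/r=\lambda r=q$. By \eqref{eq:slope}, there is an integer $N\ge2$ with
\[
 \eta:=c-1-q^2+2q\cos(\pi/N)>0 .
\]
Define
\[
 u_t:=r^t\sin(\pi t/N)\quad(0\le t\le N),\qquad u_t:=0\quad(t>N).
\]
Then $u_0=u_N=0$. For $0<t<N$ we have $u_t>0$, and the addition formula for the sine
gives $d\,u_{t-1}+\lambda u_{t+1}=2q\cos(\pi/N)\,u_t$. Let
\[
 D_t:=d\,u_{t-1}-u_t+c\sum_{n=0}^{\infty}\lambda^nu_{t+n}\qquad(1\le t\le N).
\]
Then $D_N=d\,u_{N-1}>0$, and for $1\le t<N$,
\[
 D_t-\lambda D_{t+1}=(c-1-q^2)\,u_t+d\,u_{t-1}+\lambda u_{t+1}=\eta\,u_t>0 .
\]
Hence $D_1,\ldots,D_N$ are all positive.

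\emph{Step 2: crossing the threshold.} Let $x_t:=J_i+\varepsilon u_t$. Since $0<J_i<1$,
this sequence lies in $[0,1]$ for small $|\varepsilon|$. For $t>N$ we have
$\Phi_t(\mathbf x)=J_i=x_t$. Only finitely many coordinates depend on $\varepsilon$, so
the chain rule at $\varepsilon=0$ gives
\[
 \Phi_t(\mathbf x)-x_t=\varepsilon D_t+o(\varepsilon)\qquad(1\le t\le N).
\]
Fix $\varepsilon>0$ so small that these $N$ differences are positive. The coordinate
$x_0=J_i$ enters only the first of them, so we may lower it to some $j^-\in(0,J_i)$ and
still have a subsolution. Lemma~\ref{lem:compare} yields
\[
 \overline J_1(j^-)\ge x_1>J_i>j^- .
\]
Taking instead a small $\varepsilon<0$, and raising $x_0$ slightly to some
$j^+\in(J_i,1)$, gives a supersolution, and hence $\underline J_1(j^+)<J_i<j^+$.

\emph{Step 3: the limits.} By Lemma~\ref{lem:time}, $\Jhi(j^-)$ is nondecreasing and
converges to a stationary culture above $J_i$, which must be $J_h$. Likewise $\Jlo(j^+)$
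converges to $J_\ell$. As $\overline L$ and $\underline L$ are nondecreasing, every
$j\in[j^-,j^+]$ has $\overline L(j)=J_h$ and $\underline L(j)=J_\ell$. Finally, $\Emax$
contains $j^-$ and the upper set $\Emin$ omits $j^+$, which gives the bounds on the
cutoffs.
\end{proof}

\section{Proofs of the complements}\label{app:extra}

\begin{proof}[Proof of Corollary~\ref{cor:dest}]
An extremal path converging to $J_i$ would enter $[j^-,j^+]$. By Lemma~\ref{lem:time}, its
tail from that date is extremal, so by Theorem~\ref{thm:band} it converges to $J_\ell$ or
$J_h$, a contradiction. Thus $\underline L(j)=J_\ell$ outside $\Emin$, and
$\underline L(j)=\overline L(j)=J_\ell$ outside $\Emax$. Theorem~\ref{thm:paths}(ii)
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
With $r=\sqrt{d/\lambda}>1$, let
$w_t:=r^{-t}\bigl(\overline J_t(j)-\underline J_t(j)\bigr)\ge0$. Then $w_0=0$ and
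$w_t\to0$, so $w$ attains a maximum $M$. The Lipschitz bounds in \eqref{eq:Phi} give
\[
 w_t\le q\,w_{t-1}+(1-q)^2\sum_{n=0}^{\infty}q^nw_{t+n}\qquad(t\ge1).
\]
If $M>0$, take the first $t$ with $w_t=M$. Then $t\ge1$ and $w_{t-1}<M$, so
$M<qM+(1-q)M$, which is impossible. The extremal paths therefore coincide.
\end{proof}

\end{document}
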